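# The Complexity of Almost-sure LTL Synthesis under Partial Observation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The synthesis problem for linear-time temporal logic (LTL) is 2EXPTIME-complete. It remains so when part of the state is hidden from the controller, and also when transitions are probabilistic and the formula must hold with probability 1. When both features are present, the known algorithms for finite-state controllers take triply exponential time, while the known lower bound is 2EXPTIME. We close this gap. Almost-sure LTL synthesis is 3EXPTIME-complete for partial-observation stochastic games and for libraries of probabilistic components, even when the game or library is fixed. The same holds for non-stochastic partial-observation games if the controller may randomize. We also show where the third exponential disappears: (i) for co-safe formulas the problem is 3EXPTIME-complete for pure controllers, but 2EXPTIME-complete for randomized ones; and (ii) for partially observable Markov decision processes it is 2EXPTIME-complete for all of LTL.

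## 1 Introduction

*Synthesis from temporal specifications.* A reactive controller is correct if its interactions with an adversarial environment satisfy a specification, commonly given in LTL. Deciding whether a correct controller exists is 2EXPTIME-complete [18, 20]. Two exponentials are spent on turning the formula into a deterministic automaton, and solving the resulting game adds no third one.

*Hidden state and chance.* Two standard extensions keep this complexity. The first hides part of the state from the controller. This costs an exponential for explicitly given objectives [19], but nothing for LTL, because the subset construction for the hidden state can be merged with the one for the formula [12]. The second makes transitions probabilistic and requires satisfaction with probability 1 [10, 11, 21]. A controller with imperfect sensors and unreliable parts faces both extensions at once.

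*The models.* The general model for this situation is a *partial-observation stochastic game*. Without an adversary it is a *partially observable Markov decision process* (POMDP). A related model is *controlflow composition* [15, 16], where a composer connects probabilistic components from a library and sees only the exits they take.

*The synthesis questions and previous results.* With unrestricted memory, almost-sure LTL synthesis is undecidable already for POMDPs [2], so one asks for a finite-state controller. For specifications given as deterministic parity automata, this question is EXPTIME-complete for POMDPs [5], for games [8], and for libraries [9]. Subsequent work also goes through parity objectives [4, 14]. For an LTL formula, this route gives a 3EXPTIME algorithm, while the inherited lower bound is 2EXPTIME. To our knowledge, it has remained open whether one exponential can be saved, as it can in [12].

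| Model | Specification | Finite-state controller | Our results |
|---|---|---|---|
| Stochastic games | LTL | pure or randomized | 3EXPTIME-complete |
| Non-stochastic games | LTL | randomized | 3EXPTIME-complete |
| Probabilistic components | LTL or co-safe | composer | 3EXPTIME-complete |
| Stochastic games | co-safe | pure | 3EXPTIME-complete |
| Stochastic games | co-safe | randomized | 2EXPTIME-complete |
| POMDPs | LTL | pure or randomized | 2EXPTIME-complete |

**Table 1.** Almost-sure synthesis under partial observation. In every row, the previous bounds were 2EXPTIME-hardness and membership in 3EXPTIME.

*Our contributions.* Table 1 lists the results.

1. We show that the third exponential is unavoidable for games and for libraries, and that the smallest pure controller can have triply exponential size. The coin tosses behind the lower bound may come from the controller itself. Thus, allowing randomized controllers in the classical setting of [12] raises its complexity by one exponential.
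2. We give 2EXPTIME algorithms for co-safe formulas with randomized controllers, and for POMDPs. The first result separates pure from randomized controllers, although both are EXPTIME-complete for explicit reachability objectives [6, 7].

*Technical contributions.* We start from an idea in the undecidability proof of Chatterjee, Doyen and Vardi [9]. There the environment repeatedly announces a piece of hidden state, and the specification accepts as soon as an announcement is wrong. The adversary is thereby made to carry information that the system cannot see. Their specification is an explicit automaton, which verifies every announcement in full.

We make the environment carry a counter with $2^n$ bits, and a formula of size polynomial in $n$ verifies just one randomly chosen bit of each increment. An environment that miscounts infinitely often is caught with probability 1, and we design the specifications so that finitely many miscounts do not help it. The counter then measures doubly exponential distances at moments unknown to the controller. This forces the controller to write correct computations of an alternating machine with doubly exponential space.

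Nested counters [23], hidden checks [19] and repeated random checks [11] are classical devices. The new step is to combine them in a counter that the adversary maintains. Our 2EXPTIME algorithms adapt the belief construction of [7] and the Markov chain construction of [11]. The POMDP algorithm is close to Schewe's use of weak alternating automata for random environments [21].

## 2 Definitions

We write $\mathcal D(S)$ for the set of probability distributions on a finite set $S$.

### 2.1 Games and libraries

**Partial-observation stochastic games.** A *game* is a tuple $G=\langle S,s_0,A,B,\delta,O,\mathsf{obs},\lambda\rangle$. It has finite sets of states $S$, actions $A$ and $B$, and observations $O$. The transition function is $\delta:S\times A\times B\to\mathcal D(S)$, the observation map is $\mathsf{obs}:S\to O$, and $\lambda$ labels states with sets of propositions.

In each round, from the current state $s$, player 1 (the controller) chooses $a\in A$ and then player 2 (the environment) chooses $b\in B$. The next state $s'$ is drawn from $\delta(s,a,b)$, and player 1 receives $\mathsf{obs}(s')$. The *trace* of a play is $\lambda(s_0)\lambda(s_1)\cdots$. The game is *non-stochastic* if all its distributions are Dirac, and is a *POMDP* if $|B|=1$.

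**Strategies.** A strategy of player 1 is a map $\sigma:(A\times O)^*\to\mathcal D(A)$. It is *pure* if all its values are Dirac. We say *randomized* when purity is not required. It is *finite-memory* if it is computed by a deterministic finite machine that reads $A\times O$ and outputs distributions. A strategy of player 2 may depend on the whole history, including the action just chosen by player 1.

**Libraries of components.** We follow [9, 16]. A *component* is a finite probabilistic transducer with an initial state, labeled states, and one exit state for each element of a set $D$. In a non-exit state, an input letter determines a distribution over successors. A *library* is a finite set of components with the same inputs and the same $D$.

A *composer* is a deterministic finite machine that reads $D$ and outputs components. In the composed system, the environment sees the history and supplies the inputs. When the active component is in exit $d$, the composer reads $d$, and the next state is the initial state of the component it outputs.

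### 2.2 The synthesis questions

**LTL.** Formulas use propositions, Boolean connectives, next ($\mathsf X$) and until ($\mathsf U$), with $\Diamond\psi=\mathsf{true}\,\mathsf U\,\psi$ and $\Box\psi=\neg\Diamond\neg\psi$. A formula is *co-safe* if it is built from propositions and their negations by $\wedge,\vee,\mathsf X,\mathsf U$. We freely push negations through $\mathsf X$ and Boolean connectives.

**Definition 1 (Realizability).** A strategy or composer *realizes* $\varphi$ if the trace satisfies $\varphi$ with probability 1 against every strategy of the environment. Given a game or library and a formula, the *realizability problem* asks whether some strategy of a specified class, or some composer, realizes the formula.

**Theorem 1.** *We use the following known results.*

1. *An LTL formula translates to a deterministic parity automaton in doubly exponential time [17, 24]. A co-safe formula $\varphi$ translates in exponential time to a nondeterministic automaton that has an infinite run exactly on the words violating $\varphi$ [13].*
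2. *The existence of a pure finite-memory strategy that wins a parity objective almost surely in a game is decidable in EXPTIME, and exponential memory suffices [8]. For reachability objectives, pure finite-memory strategies are as powerful for almost-sure winning as all pure strategies [6].*
3. *Realizability for a library and a deterministic parity automaton is in EXPTIME [9].*
4. *Emptiness of alternating parity tree automata, with moves that stay at the current node, is in EXPTIME. A nonempty automaton accepts a regular tree [22].*

## 3 The Complexity of Realizability for LTL Specifications

We first derive the upper bound. We then build the counter, and finally use it to simulate alternating machines.

### 3.1 The Upper Bound

The product of a game with a deterministic automaton for the formula has doubly exponential size. By Theorem 1(2), realizability by pure finite-memory strategies is in 3EXPTIME, and triply exponential memory suffices.

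Fixing a randomized finite-memory strategy in the product leaves a finite Markov decision process for player 2. Almost-sure winning there depends only on the supports of the distributions. We may therefore let player 1 choose a nonempty subset of $A$, from which an action is drawn uniformly and revealed. The added intermediate states keep the current priority. This reduces the randomized case to the pure case, in a game whose size is still doubly exponential.

### 3.2 Measuring Doubly Exponential Distances

**The game $G_0$.** Let $\Gamma$ be a finite alphabet, fixed in Section 3.3, and let
$$Z=\{\mathsf{idle},\mathsf{beg},\mathsf{end},\mathsf{blk},\mathsf{chk},\mathtt 0,\mathtt 1\}.$$
In round $h=0,1,\dots$, player 1 chooses a symbol $t_h\in\Gamma$. Player 2 then chooses a *visible bit* $v_h$ and a *hidden letter* $z_h\in Z$, and a fair coin $c_h$ is tossed. The new state is $(t_h,v_h,z_h,c_h)$, and its observation is $v_h$.

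Elements of $\Gamma$ and $Z$ serve as propositions. The propositions $\mathsf{vis}$ and $\mathsf{hd}$ mean $v_h=1$ and $c_h=1$. Position $h$ of a word refers to round $h$. Formally, each specification is therefore prefixed by $\mathsf X$ to skip the initial state.

**Measurements.** Fix $n\ge1$ and let $N=2^n$. A *block* is a word $\mathsf{blk}\;e\;k_1\cdots k_n$, where $e,k_1,\dots,k_n\in\{\mathtt0,\mathtt1\}$. Its *value bit* is $e$, and its *index* is the number with binary digits $k_1\cdots k_n$.

For $0\le w<2^N$, the *segment* $\mathsf{seg}(w)$ consists of $N$ blocks with indices $0,\dots,N-1$, followed by $\mathsf{chk}\,\mathtt0^n$. Its value bits spell $w$, most significant bit first. The *measurement* is the word
$$m=\mathsf{beg}\;\mathsf{seg}(0)\,\mathsf{seg}(1)\cdots\mathsf{seg}(2^N-1)\;\mathsf{end}.$$
Let $P=|m|-1$, so that $P>2^{2^n}+1$. An infinite word over $Z$ is *honest* if it is a concatenation of letters $\mathsf{idle}$ and copies of $m$.

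**Well-formed streams.** The stream $z=z_0z_1\cdots$ is *well formed* if it obeys these rules.

- **(W1)** The first letter, and every letter following $\mathsf{idle}$ or $\mathsf{end}$, is $\mathsf{idle}$ or $\mathsf{beg}$.
- **(W2)** The letter $\mathsf{beg}$ is followed by a block of index 0. A block of index $k<N-1$ is followed by a block of index $k+1$, and a block of index $N-1$ by $\mathsf{chk}\,\mathtt0^n$. The word $\mathsf{chk}\,\mathtt0^n$ is followed by $\mathsf{end}$ or by a block of index 0.
- **(W3)** The segment following $\mathsf{beg}$ is $\mathsf{seg}(0)$.
- **(W4)** A segment is followed by $\mathsf{end}$ if and only if it is $\mathsf{seg}(2^N-1)$.

Under (W1) and (W2), the stream consists of idle letters and *groups* $\mathsf{beg}\,\mathsf{seg}(w_1)\cdots\mathsf{seg}(w_r)\,\mathsf{end}$. The last group may be infinite, in which case it has no $\mathsf{end}$.

These two rules concern windows of at most $2n+4$ letters. A violation in a window is described by a polynomial-size Boolean combination of formulas $\mathsf X^j\zeta$ with $\zeta\in Z$. For the increment of the index, one says that a digit changes exactly when all less significant digits are 1.

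**The random check.** The *challenge* of a segment is the index spelled by the coins tossed during its last $n$ rounds. These coins are tossed after all value bits of the segment have been written. Write $\bar e$ for the opposite of a bit $e$. For $\ell\in\{1,2\}$ and $e\in\{\mathtt0,\mathtt1\}$, define
$$
\begin{aligned}
\mathit{at}_1(\psi)&=\neg\mathsf{chk}\ \mathsf U\ (\mathsf{chk}\wedge\psi),\qquad
\mathit{at}_2(\psi)=\mathit{at}_1(\mathsf X\,\mathit{at}_1(\psi)),\qquad
\mathit{dig}_i=\mathsf X^{i+1}\mathtt1,\\
\mathit{hit}_\ell&=\mathsf{blk}\wedge\bigwedge_{i=1}^n\Big(\big(\mathit{dig}_i\wedge \mathit{at}_\ell(\mathsf X^i\mathsf{hd})\big)\vee\big(\neg\mathit{dig}_i\wedge \mathit{at}_\ell(\mathsf X^i\neg\mathsf{hd})\big)\Big),\\
\mathit{flip}&=\mathsf X\big((\neg\mathsf{blk}\vee\mathsf X\mathtt1)\ \mathsf U\ \mathsf{chk}\big),\qquad
\mathit{keep}=\mathsf X\big(\neg\mathsf{chk}\ \mathsf U\ (\mathsf{blk}\wedge\mathsf X\mathtt0)\big),\\
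\mathit{inc}_e&=(\mathsf Xe\wedge\mathit{keep})\vee(\mathsf X\bar e\wedge\mathit{flip}),\\
\mathit{caught}&=\mathit{hit}_2\wedge\bigvee_{e}\Big(\mathit{inc}_e\wedge\mathit{at}_1\big(\mathsf X(\neg\mathsf{chk}\ \mathsf U\ (\mathit{hit}_1\wedge\mathsf X\bar e))\big)\Big).
\end{aligned}
$$

Assume (W1) and (W2), and consider the start of the block of index $k$ in a segment $\mathsf{seg}(w)$.

- The formula $\mathit{hit}_1$ says that $k$ is the challenge of this segment. The formula $\mathit{hit}_2$ says that there is a next segment, possibly in a later group, whose challenge is $k$.
- The formula $\mathit{flip}$ says that all later value bits of this segment are 1, and $\mathit{keep}$ says the opposite. So $\mathit{inc}_e$ says that $(w+1)\bmod 2^N$ has bit $e$ at index $k$.

Hence $\mathit{caught}$ holds somewhere if and only if there are consecutive segments $\mathsf{seg}(w)$ and $\mathsf{seg}(w')$ such that $w'$ and $(w+1)\bmod2^N$ differ at the challenge of the second segment.

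Still assuming (W1) and (W2), the violations of (W3) and (W4) are detected by the three formulas
$$
\begin{gathered}
\mathsf{beg}\wedge\big(\neg\mathsf{chk}\ \mathsf U\ (\mathsf{blk}\wedge\mathsf X\mathtt1)\big),\qquad
\mathsf{blk}\wedge\mathsf X\mathtt0\wedge\mathit{at}_1(\mathsf X^{n+1}\mathsf{end}),\\
\mathsf{blk}\wedge\textstyle\bigwedge_i\neg\mathit{dig}_i\wedge\mathsf X\mathtt1\wedge\mathit{flip}\wedge\mathit{at}_1(\mathsf X^{n+1}\neg\mathsf{end}).
\end{gathered}
$$
Let $\mathit{Err}$ state that (W1) or (W2) is violated, or that eventually $\mathit{caught}$ or one of these three formulas holds. This formula is co-safe and has size polynomial in $n$.

**Lemma 2.** *(a) If $z$ is honest, then $\mathit{Err}$ is false, whatever the coins. (b) For all strategies of the two players, with probability 1, either $\mathit{Err}$ holds or $z$ has an honest suffix.*

*Proof.* An honest stream is well formed and its segments count modulo $2^N$. This gives (a).

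For (b), say that round $h$ is a *fault* if the following hold:

- $z_0\cdots z_h$ is a prefix of a well-formed stream, and $z_h=\mathsf{chk}$;
- this letter lies in a segment $\mathsf{seg}(w')$ whose preceding segment is $\mathsf{seg}(w)$, with $w'\ne(w+1)\bmod2^N$.

The least index at which the two numbers differ is determined by the history up to round $h$. Given that history, the next $n$ coins spell this index with probability $2^{-n}$. We then call the fault *exposed*.

Faults are more than $n$ rounds apart. So the probability that there are at least $i$ faults, and that none of the first $i$ is exposed, is at most $(1-2^{-n})^i$. In a well-formed stream, an exposed fault makes $\mathit{caught}$ true. Therefore, with probability 1, either $\mathit{Err}$ holds or $z$ is well formed with finitely many faults.

In the latter case no group is infinite, since its counter would reach $2^N-1$ and (W4) would end it. By (W3) and (W4), every finite group without faults equals $m$. Thus $z$ has an honest suffix. ∎

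### 3.3 The Hardness Reduction

**The key ideas of the reduction.** Player 1 must write accepting computations of an alternating machine again and again, in rows of $P$ symbols. Player 2 resolves the universal choices with the visible bit, and uses measurements to compare symbols in consecutive rows. Player 1 cannot see the measurements, so eventually all its rows must be correct.

**The machine.** By [3], some 3EXPTIME-complete language is decided by a one-tape alternating machine $M$ that uses at most $2^{2^n}$ cells on every branch. Here $n$ is a polynomial in the length of the input $x$, which we take to be nonempty. We assume that the head never leaves the left end of the tape, and that every configuration has two outgoing transitions, numbered 0 and 1.

If $M$ accepts $x$, the existential player has a memoryless strategy that forces an accepting state. Otherwise, the universal player has a memoryless strategy that avoids accepting states.

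The alphabet $\Gamma$ contains the tape symbols, two *delimiters* $\mathsf{new}$ and $\mathsf{nxt}$, and *head symbols* $(q,\theta,d)$. A head symbol records a state, the scanned symbol, and the number $d$ of the transition to take. A *row* is a delimiter followed by $P-1$ symbols that spell a configuration, padded with blanks.

For a non-delimiter $t$, let $t^\circ$ be $t$ with the transition number, if any, erased. Write $[\eta]$ for the disjunction of the symbols $t$ with $t^\circ=\eta$. There is a fixed function $f$ on $\Gamma^3$ that computes each cell of the successor configuration from that cell and its two neighbors. It treats delimiters as neighbors without a head.

**The local condition.** A position $h$ is *correct* if both conditions below hold.

- **(C1)** If $t_h$ is a delimiter, then the next delimiter is at position $h+P$.
- **(C2)** Either $t_{h+1}$ is a delimiter, or $\mathsf{new}$ occurs among $t_{h+1},\dots,t_{h+P}$, or $t_{h+1+P}^\circ=f(t_h,t_{h+1},t_{h+2})$.

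Let $\mathit{del}=\mathsf{new}\vee\mathsf{nxt}$. If a copy of $m$ starts at position $h$, then the next $\mathsf{end}$ is at $h+P$. In that case $h$ is correct if and only if the following co-safe formula holds at $h$:
$$
\begin{aligned}
\mathit{ok}={}&\Big(\neg\mathit{del}\vee\mathsf X\big((\neg\mathit{del}\wedge\neg\mathsf{end})\ \mathsf U\ (\mathit{del}\wedge\mathsf{end})\big)\Big)\\
&\wedge\Big(\mathsf X\mathit{del}\ \vee\ \mathsf X(\neg\mathsf{end}\ \mathsf U\ \mathsf{new})\ \vee\bigvee_{\alpha,\beta,\gamma\in\Gamma}\big(\alpha\wedge\mathsf X\beta\wedge\mathsf X^2\gamma\wedge(\neg\mathsf{end}\ \mathsf U\ (\mathsf{end}\wedge\mathsf X[f(\alpha,\beta,\gamma)]))\big)\Big).
\end{aligned}
$$

**Sessions.** Let $q_0$ be the initial state of $M$. Let $\mathit{acc}$ be the disjunction of the accepting head symbols, and $\mathit{univ}_d$ that of the universal head symbols with transition number $d$. Define
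$$
\begin{aligned}
\mathit{init}&=\mathsf X[(q_0,x_1)]\wedge\textstyle\bigwedge_{i=2}^{|x|}\mathsf X^ix_i\wedge\mathsf X^{|x|+1}(\mathsf{blank}\ \mathsf U\ \mathit{del}),\\
\mathit{copy}&=(\mathsf{vis}\vee\mathsf X\neg\mathit{univ}_1)\wedge(\neg\mathsf{vis}\vee\mathsf X\neg\mathit{univ}_0),\\
\mathit{ses}(\psi)&=\mathsf{new}\wedge\mathit{init}\wedge\big((\psi\wedge\mathit{copy}\wedge\mathsf X\neg\mathsf{new})\ \mathsf U\ (\psi\wedge\mathit{acc})\big).
\end{aligned}
$$
An interval $[p,r]$ is a *session* if $\mathit{ses}(\mathsf{true})$ holds at $p$ with its last until fulfilled at $r$. The formula $\mathit{ses}(\mathsf{idle})$ asks for a session during which all hidden letters are idle.

**The specification.** The reduction outputs the polynomial-size formula
$$\Phi=\mathit{Err}\ \vee\ \big(\Box\Diamond\,\mathit{ses}(\mathsf{true})\wedge\Diamond\Box(\mathsf{beg}\to\mathit{ok})\big).$$
The game $G_0$ depends only on the fixed machine $M$.

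**Correctness argument.** We first relate sessions to computations, and then treat the two directions.

Let $u$ be a memoryless strategy of the universal player of $M$. Player 2 *follows $u$* if it chooses the visible bits as follows. When player 1 plays a delimiter, player 2 determines the expected configuration $C$:

- after $\mathsf{new}$, it is the initial configuration;
- after $\mathsf{nxt}$, it is the successor prescribed by the preceding $P$ symbols, if they form a row.

Player 2 plays the bit $u(C)$ in this round and until the next delimiter. Wherever this rule is undefined, it plays 0. These bits depend only on the symbols of player 1.

**Lemma 3.** *Suppose that player 2 follows $u$, that $[p,r]$ is a session, and that every position in $[p,r]$ is correct. Then the rows that start in $[p,r]$ spell a computation of $M$ on $x$ that is consistent with $u$ and ends in an accepting state.*

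*Proof.* Let $g_j=p+jP$ and $J=\lfloor(r-p)/P\rfloor$. By (C1), the delimiters in $[p,g_{J+1}]$ are exactly at $g_0,\dots,g_{J+1}$. By the definition of a session, those at $g_1,\dots,g_J$ are $\mathsf{nxt}$. By $\mathit{init}$, row 0 spells the initial configuration.

Let $j<J$, and suppose that row $j$ spells the configuration $C_j$ expected by player 2. Its head symbol lies before $r$. So if $C_j$ is universal, $\mathit{copy}$ ensures that the transition number is $u(C_j)$.

For $1\le i<P$, apply (C2) at $h=g_j+i-1$. The symbol $t_{h+1}$ is not a delimiter, and the only delimiter among $t_{h+1},\dots,t_{h+P}$ is $t_{g_{j+1}}=\mathsf{nxt}$. Hence the third alternative of (C2) holds. So row $j+1$ spells the successor of $C_j$, which is also the configuration that player 2 expects.

By induction, rows $0,\dots,J$ form a computation consistent with $u$. Row $J$ contains the accepting symbol $t_r$. ∎

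**Lemma 4.** *If $M$ accepts $x$, then player 1 has a pure finite-memory strategy under which, in every play, all positions are correct and there are infinitely many sessions. This strategy realizes $\Phi$.*

*Proof.* Player 1 writes consecutive rows, starting with $\mathsf{new}$ and the initial configuration. It takes existential transitions from a winning strategy in $M$. For a universal transition it copies the last visible bit. After an accepting row it starts again with $\mathsf{new}$, and after any other row it writes $\mathsf{nxt}$ and the successor configuration.

This needs only finite memory. All positions are correct, and every $\mathsf{new}$ starts a session. By Lemma 2(b), with probability 1 either $\mathit{Err}$ holds or $z$ has an honest suffix. On such a suffix, every $\mathsf{beg}$ starts a copy of $m$, so $\mathit{ok}$ holds there. ∎

**Lemma 5.** *If $M$ rejects $x$, then no strategy of player 1 realizes $\Phi$, whatever its memory and randomization.*

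*Proof.* Fix a strategy of player 1, and let $u$ avoid accepting states. For $0\le j<2P$, let $\pi_j$ be the strategy of player 2 that follows $u$, starts a copy of $m$ in each of the rounds $j,j+2P,j+4P,\dots$, and is idle otherwise.

By Lemma 2(a), $\mathit{Err}$ is false under $\pi_j$. So $\Phi$ is equivalent to the following event $E_j$: there are infinitely many sessions, and all but finitely many positions congruent to $j$ modulo $2P$ are correct.

Each $E_j$ depends only on the sequences $t$ and $v$. Their joint distribution is the same under every $\pi_j$, because player 1 does not observe $z$. If all $E_j$ occurred together, some session would contain only correct positions. By Lemma 3 this contradicts the choice of $u$. Hence some $E_j$ has probability less than 1, and $\pi_j$ defeats the strategy. ∎

**Non-stochastic games.** Modify $G_0$ so that player 1 chooses $c_h$ together with $t_h$. The new game is non-stochastic. If $M$ accepts, player 1 uses the strategy of Lemma 4 and chooses each $c_h$ uniformly at random. The proof of Lemma 2(b) still applies, since the challenge is drawn in the rounds after $\mathsf{chk}$. If $M$ rejects, the proof of Lemma 5 applies unchanged, since Lemma 2(a) holds for all coins.

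**The size of controllers.** Apply the construction to a deterministic machine that runs a binary counter with $2^{2^{|x|}}$ bits and then accepts. By Lemma 4, $\Phi$ is realizable. Consider a pure strategy that realizes it with $K$ memory states.

When all visible bits are 0, the sequence $t$ is ultimately periodic, with period at most $K$. All the events $E_j$ hold for this sequence. By Lemma 3, it has infinitely many sessions with at least $2^{2^{2^{|x|}}}$ rows. Each contains $\mathsf{new}$ only at its start, so $K\ge2^{2^{2^{|x|}}}$.

Together with Section 3.1, this proves the following.

**Theorem 6 (Complexity of LTL realizability).**

1. *Realizability by finite-memory strategies is 3EXPTIME-complete, both for pure and for randomized strategies. Hardness holds for a fixed game.*
2. *For randomized finite-memory strategies, hardness holds even for a fixed non-stochastic game.*
3. *Triply exponential memory suffices. In a fixed game, there are realizable formulas of size polynomial in $k$ for which pure strategies need $2^{2^{2^k}}$ memory states.*

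## 4 The Complexity of Realizability for Co-safe Specifications

The formula $\Phi$ is not co-safe. We show that a co-safe formula suffices against pure strategies, which also settles the problem for composers. We then show that randomized strategies make co-safe formulas easier.

### 4.1 Pure Strategies and Composers

**The reduction.** Against a pure strategy, player 2 knows in advance where the errors will occur. We can therefore require every measurement to point at an error, and every session to meet a measurement. Keep $G_0$, and let
$$\Phi'=\mathit{Err}\ \vee\ \Diamond(\mathsf{beg}\wedge\mathit{ok})\ \vee\ \Diamond\,\mathit{ses}(\mathsf{idle}).$$

**Lemma 7.** *If $M$ accepts $x$, then a pure finite-memory strategy realizes $\Phi'$. Otherwise no pure strategy does.*

*Proof.* If $M$ accepts, use the strategy of Lemma 4. With probability 1, either $\mathit{Err}$ holds or $z$ has an honest suffix. If that suffix contains a copy of $m$, the second disjunct holds. If it is entirely idle, the third disjunct holds.

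Suppose that $M$ rejects. Fix a pure strategy, and let player 2 follow a strategy $u$ that avoids accepting states. This determines $t$ and $v$, independently of the hidden letters and the coins.

Let $h_1$ be the least incorrect position, and let $h_{i+1}$ be the least incorrect position greater than $h_i+P$, for as long as these exist. Player 2 starts a copy of $m$ at each $h_i$ and is idle otherwise.

This stream is honest, so $\mathit{Err}$ is false. Every measurement starts at an incorrect position, so the second disjunct is false. By Lemma 3 every session contains an incorrect position, and every incorrect position is covered by a measurement. So the third disjunct is false as well. ∎

**From the game to a library.** Take $D=\{0,1\}$, inputs $\{0,1\}\times Z$, and one component for each $t\in\Gamma$. On input $(v,z)$, this component moves from its initial state to $(t,v,z,0)$ or $(t,v,z,1)$, each with probability $1/2$. From there it moves to exit $v$ on every input. The middle states are labeled as in $G_0$, and the initial and exit states carry a new proposition $\mathsf{pad}$.

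Composers for this library are exactly the pure finite-memory strategies in $G_0$, and each round takes three steps. Define a translation $\psi\mapsto\psi^*$ that fixes propositions, commutes with Boolean connectives, and satisfies
$$(\mathsf X\psi)^*=\mathsf X^3\psi^*,\qquad(\psi\,\mathsf U\,\chi)^*=(\mathsf{pad}\vee\psi^*)\ \mathsf U\ (\neg\mathsf{pad}\wedge\chi^*).$$
By induction, $\psi^*$ holds at the middle step of a round if and only if $\psi$ holds at that round. So some composer realizes the co-safe formula $\mathsf X(\Phi')^*$ if and only if $M$ accepts $x$. The matching upper bound, for all of LTL, follows from Theorem 1(1) and (3).

### 4.2 Randomized Strategies

Let $\varphi$ be co-safe. Take the nondeterministic automaton of Theorem 1(1), with states $Q$, initial states $Q_0$, and transition function $\Delta$ extended to subsets. Along a play, maintain a set $Y\subseteq Q$ by applying $\Delta$ to the label of each new state. By König's lemma, the trace satisfies $\varphi$ if and only if this set becomes empty.

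A strategy *wins from* $(s,Y)$ if, starting in $s$ with the set $Y$, it empties the set almost surely against every strategy of player 2. Since $\Delta$ distributes over unions,
$$\sigma\text{ wins from }(s,Y\cup Y')\iff\sigma\text{ wins from }(s,Y)\text{ and from }(s,Y').\tag{1}$$

**Summaries.** The belief construction of [7] would track sets of pairs $(s,Y)$, and there are triply exponentially many such sets. By (1), we can merge pairs with the same $s$.

A *summary* is a map $K:S\to2^Q$. A strategy *wins $K$* if it wins from $(s,K(s))$ for every $s$. The initial summary $K_0$ maps $s_0$ to $\Delta(Q_0,\lambda(s_0))$ and all other states to $\emptyset$. For an action $a$ and an observation $o$, let
$$K^{a,o}(s')=\bigcup\{\Delta(K(s),\lambda(s')):s\in S,\ \delta(s,a,b)(s')>0\text{ for some }b\}$$
if $\mathsf{obs}(s')=o$, and let $K^{a,o}(s')=\emptyset$ otherwise.

**The algorithm.** Given a set $W$ of summaries, call $a$ *allowed at $K$* if $K^{a,o}\in W$ for all $o$. Consider the following perfect-information game on triples $(s,Y,K)$. Player 1 picks an allowed action $a$, and loses if there is none. Player 2 picks $b$, and player 1 then picks $s'$ with $\delta(s,a,b)(s')>0$. The next triple is
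$$(s',\ \Delta(Y,\lambda(s')),\ K^{a,\mathsf{obs}(s')}).$$
A triple is *good* if player 1 can force the second entry to become empty.

Start with the set $W$ of all summaries. Repeatedly delete a summary $K$ if it has no allowed action, or if some triple $(s,K(s),K)$ is not good. There are doubly exponentially many triples, so this takes doubly exponential time.

**Lemma 8.** *The final set $W$ consists exactly of the summaries won by some strategy, and each is won by a finite-memory strategy.*

*Proof.* Suppose that $\sigma$ wins $K$ and plays $a$ with positive probability in the first round. Its continuation after $(a,o)$ must win from each pair that contributes to $K^{a,o}$. By (1), it wins $K^{a,o}$.

So, as long as $W$ contains all winnable summaries, $\sigma$ plays only allowed actions along every history of positive probability. In particular, $K$ has an allowed action. If some $(s,K(s),K)$ were not good, player 2 could keep the set nonempty in every play against $\sigma$, a contradiction. Hence winnable summaries are never deleted.

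Conversely, let $W$ be the final set. Let player 1 store the current summary and choose uniformly among the allowed actions. Starting from $(s,K(s),K)$ with $K\in W$, every reachable triple $(s',Y,K')$ satisfies $K'\in W$ and $Y\subseteq K'(s')$. Shrinking the second entry preserves goodness, so every such triple is good.

Let $L$ be the number of triples. From a good triple, player 1 can force emptiness within $L$ rounds of the perfect-information game. Each choice it needs is made, by the strategy or by chance, with probability at least some fixed $\varepsilon>0$. So from every reachable triple, the set becomes empty within $L$ rounds with probability at least $\varepsilon^{2L}$, whatever player 2 does. It therefore becomes empty almost surely. ∎

Thus $\varphi$ is realizable if and only if $K_0$ survives. For the lower bound, co-safe realizability is 2EXPTIME-hard already without chance or hidden state [1]. Choosing the signals one per round presents that problem as a game of polynomial size. By determinacy, randomization does not help in such a game.

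Combining this with Section 4.1 and Theorem 1(2), we obtain the following.

**Theorem 9 (Complexity for co-safe formulas and for components).**

1. *For co-safe formulas, realizability in games is 3EXPTIME-complete for pure strategies and 2EXPTIME-complete for randomized strategies. In both cases, finite memory is no restriction.*
2. *LTL realizability from libraries of probabilistic components is 3EXPTIME-complete. Hardness holds for co-safe formulas and a fixed library with two exits per component.*

## 5 The Complexity of Realizability for POMDPs

We now show that the lower bounds need the adversary. In a POMDP, a finite-memory strategy induces a finite Markov chain. We express almost-sure satisfaction in this chain by exponentially many reachability conditions, and check them with a tree automaton.

**Types.** List the subformulas of $\varphi$ as $\psi_1,\dots,\psi_r=\varphi$, each after its own subformulas. The *$j$-type* of an infinite path is the vector $\tau\in\{0,1\}^j$ of truth values of $\psi_1,\dots,\psi_j$ on that path. By the expansion laws of LTL, it equals $\mathit{pre}_j(\ell,\tau')$ for a fixed function $\mathit{pre}_j$. Here $\ell$ is the first label, and $\tau'$ is the $j$-type of the remaining path.

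Fix a finite labeled Markov chain with transition probabilities $p$. Let $g_j(y,\tau)$ be the probability that a path from state $y$ has $j$-type $\tau$, and let $T_j(y,\tau)$ mean $g_j(y,\tau)>0$. Write $(y,\tau)\to(y',\tau')$ if $p(y,y')>0$ and $\tau=\mathit{pre}_j(\lambda(y),\tau')$.

The next lemma is the construction of Courcoubetis and Yannakakis [11], in the form we need.

**Lemma 10.** *The predicate $T_0$ is always true, and $T_{j+1}$ is obtained from $T_j$ as follows.*

1. *If $\psi_{j+1}$ is a proposition or a Boolean combination, then $T_{j+1}(y,\tau e)$ holds iff $T_j(y,\tau)$ holds and $e$ is the truth value determined by $\lambda(y)$ and $\tau$.*
2. *If $\psi_{j+1}=\mathsf X\psi_k$, then $T_{j+1}(y,\tau e)$ holds iff $T_j(y',\tau')$ holds for some $(y,\tau)\to(y',\tau')$ with $\tau'_k=e$.*
3. *If $\psi_{j+1}=\psi_k\,\mathsf U\,\psi_l$, then $T_{j+1}(y,\tau1)=R_j(y,\tau)$ and $T_{j+1}(y,\tau0)=R'_j(y,\tau)$, where $R_j$ and then $R'_j$ are the least solutions of*
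$$
\begin{aligned}
R_j(y,\tau)&=T_j(y,\tau)\wedge\Big(\tau_l\vee\big(\tau_k\wedge\textstyle\bigvee_{(y,\tau)\to(y',\tau')}R_j(y',\tau')\big)\Big),\\
R'_j(y,\tau)&=T_j(y,\tau)\wedge\Big(\neg R_j(y,\tau)\vee\big(\neg\tau_l\wedge\textstyle\bigvee_{(y,\tau)\to(y',\tau')}R'_j(y',\tau')\big)\Big).
\end{aligned}
$$

*Proof.* Annotate every position of a random path with the $j$-type of its suffix. Consider a sequence $(y_0,\tau^0)\to\cdots\to(y_i,\tau^i)$. Its last type determines all the earlier ones. So the annotated path from $y_0$ starts with this sequence with probability
$$p(y_0,y_1)\cdots p(y_{i-1},y_i)\,g_j(y_i,\tau^i).$$
It follows that $T_j$ is closed under $\to$-predecessors. It also follows that, conditioned on its first type, the annotated path is a finite Markov chain on the pairs satisfying $T_j$. Its edges are given by $\to$, and their probabilities are $p(y,y')\,g_j(y',\tau')/g_j(y,\tau)$.

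Now $T_{j+1}(y,\tau e)$ says that $\psi_{j+1}$ has value $e$ with positive probability in this chain, started at $(y,\tau)$. Items 1 and 2 follow at once.

For item 3, an until formula has positive probability exactly when a finite path witnesses it. This is $R_j$. In a finite chain, it fails with positive probability exactly when some path, avoiding its right argument, reaches a state where it has probability 0. This is $R'_j$. ∎

**The tree automaton.** Represent a strategy by the tree $(A\times O)^*$, with each node labeled by the support of the strategy there. For pure strategies, allow only singleton labels. Finite-memory strategies give regular trees. Conversely, every regular tree gives a finite-memory strategy, by taking uniform distributions.

The automaton has a state $(H,s,\tau)$ for each predicate $H$ among $T_j,R_j,R'_j$ and their negations, each $s\in S$, and each $j$-type $\tau$. At a node $\rho$, this state asserts that $H$ holds at $((s,\rho),\tau)$. Its transitions are the equations of Lemma 10, dualized for the negations.

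A reference to the same chain state stays at the current node. A reference to a successor ranges over the actions $a$ in the node's label and the states $s'$ with $\delta(s,a)(s')>0$. It moves in direction $(a,\mathsf{obs}(s'))$.

Each equation refers only to earlier predicates, or positively to its own predicate. So every infinite branch of a run eventually stays in one predicate. Give odd priority to $R_j$ and $R'_j$, and even priority to their negations. The automaton then evaluates the least solutions. At the root, it checks $\neg T_r$ at $s_0$ for every $\tau$ with $\tau_r=0$.

**Correctness argument.** A regular tree unfolds a finite machine, and the equations have the same solutions on the induced finite chain as on its unfolding. By Lemma 10, the automaton accepts a regular tree if and only if the corresponding strategy realizes $\varphi$.

The automaton has $|S|\cdot2^{O(|\varphi|)}$ states, and its total size is singly exponential in the input. Theorem 1(4) therefore decides realizability in 2EXPTIME. The problem is 2EXPTIME-hard already with perfect observation [11, 21].

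**Theorem 11 (Complexity for POMDPs).** *LTL realizability in POMDPs by finite-memory strategies is 2EXPTIME-complete, both for pure and for randomized strategies.*
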